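\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Additivity of ortho-isomorphisms]
{Additivity and ortho-isomorphisms of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two operators $A$ and $B$ orthogonal when $A^*B=0$. Let $\varphi$ be a
bijection between von Neumann algebras that is additive on orthogonal pairs and
preserves orthogonality in both directions. Ma and Shi proved that, if the domain
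has no abelian direct summand, then $\varphi(A)=\Phi(A)\varphi(I)$, where $\Phi$
is the direct sum of a *-isomorphism and a conjugate *-isomorphism. We give a
short elementary proof by showing first that $\varphi$ is additive. The proof uses
neither Dye's theorem, nor the type decomposition, nor unbounded operators. It
also applies to UHF $C^*$-algebras, which answers a question of Ma and Shi.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonality often determines the algebraic structure of an operator algebra.
Uhlhorn \cite{Uhl} proved that, on a Hilbert space of dimension at least three, a
bijection of the rank-one projections preserving orthogonality in both directions
comes from a unitary or an anti-unitary operator. Dye \cite{Dye} proved that such
a bijection between the projection lattices of von Neumann algebras comes from a
Jordan *-isomorphism, provided that no summand of type $\mathrm I_2$ is present.
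For maps defined on a whole algebra, the relation $A^*B=0$ has mostly been studied
under a linearity assumption. Liu, Chou, Liao, and Wong \cite{LCLW} treated linear
bijections between $AW^*$-algebras, and Gardella and Thiel \cite{GT} treated
bounded linear maps between $C^*$-algebras. Recently, Ma and Shi \cite{MS} found
that linearity can be replaced by additivity on orthogonal pairs.

We follow the terminology of \cite{MS} and write $A\perp B$ for $A^*B=0$. A map
$\varphi$ is \emph{ortho-additive} if $A\perp B$ implies
$\varphi(A+B)=\varphi(A)+\varphi(B)$, and \emph{ortho-preserving} if $A\perp B$
implies $\varphi(A)\perp\varphi(B)$. An \emph{ortho-isomorphism} is an
ortho-preserving bijection with an ortho-preserving inverse. No continuity or
homogeneity is assumed. Our purpose is to give a simple proof of the main theorem
of Ma and Shi \cite[Theorem 1.2]{MS}.

\begin{theorem}\label{main1}
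Let $\varphi\colon\mathscr M\to\mathscr N$ be an ortho-additive ortho-isomorphism
of von Neumann algebras, where $\mathscr M$ has no direct summand of type
$\mathrm I_1$. Then
\[
  \varphi(A)=\Phi(A)\varphi(I)\qquad(A\in\mathscr M)
\]
for a map $\Phi\colon\mathscr M\to\mathscr N$ that is the direct sum of a
*-isomorphism and a conjugate *-isomorphism.
\end{theorem}

The only earlier proof that we know of is the one in \cite{MS}. There, Dye's
theorem reduces the problem to maps on $\mathscr M$ that do not enlarge range
projections. These maps are determined by separate arguments for properly
infinite, type $\mathrm{II}_1$, and finite type $\mathrm I$ algebras. The type
$\mathrm I_2$ summand, where Dye's theorem fails, requires a further computation
with matrices of affiliated operators.

We instead prove directly that $\varphi$ is additive. The main observation is
that, if a projection $P$ is equivalent to a subprojection of $I-P$, then
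\emph{every} pair in $P\mathscr M$ is obtained from an \emph{orthogonal} pair by
multiplying on the left by two projections (Proposition \ref{prop additive}). Once
$\varphi$ is additive, the required identities pass from projections to sums of
products of projections, and these exhaust $\mathscr M$. All types, including
$\mathrm I_2$, are covered at once. Von Neumann algebra theory enters only through
the standard fact that $I$ is a sum of three projections $P$ as above. Thus the
same proof answers \cite[Question 1.4]{MS}.

\begin{theorem}\label{main2}
The conclusion of Theorem \ref{main1} holds for every ortho-additive
ortho-isomorphism from a UHF $C^*$-algebra $\mathscr M\ne\mathbb C$ onto a unital
$C^*$-algebra $\mathscr N$.
\end{theorem}

Abelian summands have to be excluded, as shown in \cite[Example 1.3]{MS}. Even in
their absence, ortho-additivity alone does not give additivity.

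\begin{example}
On $M_2(\mathbb C)$, the map $A\mapsto\operatorname{Tr}(A^*A)I$ is not additive.
It is ortho-additive, since $(A+B)^*(A+B)=A^*A+B^*B$ whenever $A\perp B$.
\end{example}

Section \ref{sec prelim} contains three known lemmas, with proofs. In Section
\ref{sec additive} we prove the additivity criterion, and in Section \ref{sec iso}
we deduce both theorems. No result of \cite{MS} is assumed.

\section{Preliminaries}\label{sec prelim}

From now on, $\mathscr M$ and $\mathscr N$ are unital $C^*$-algebras. For
projections $P,Q\in\mathscr M$, we write $P\sim Q$ if $V^*V=P$ and $VV^*=Q$ for
some $V\in\mathscr M$, and $P\preceq Q$ if $P\sim Q_0$ for some projection
$Q_0\leqslant Q$.

\begin{definition}\label{def D}
We say that $\mathscr M$ has \emph{property} (D) if there are mutually orthogonal
projections $P_1,\dots,P_n$ in $\mathscr M$ with sum $I$ such that
$P_j\preceq I-P_j$ for each $j$. In this case we fix partial isometries
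$V_j\in\mathscr M$ with
\begin{equation}\label{equ V}
  V_j^*V_j=P_j\quad\text{and}\quad V_j=(I-P_j)V_jP_j.
\end{equation}
\end{definition}

In a von Neumann algebra, $\mathcal R(A)$ denotes the range projection of $A$, and
$C_P$ denotes the central support of a projection $P$. The first lemma uses the
following textbook facts from \cite[Chapter 6]{KR2}: one has
$\mathcal R(A)\sim\mathcal R(A^*)$; equivalence is additive over orthogonal
families; equivalent projections have the same central support; and if $E$ is an
abelian projection and $C_E\leqslant C_F$, then $E\preceq F$
\cite[Proposition 6.4.6]{KR2}.

\begin{lemma}\label{lem D}
A von Neumann algebra $\mathscr M$ with no direct summand of type $\mathrm I_1$
has property \textup{(D)}.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal family of pairs $E_\alpha\sim F_\alpha$ of
nonzero projections such that all the projections occurring in it are mutually
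orthogonal. Put
\[
  P_1=\sum_\alpha E_\alpha,\quad P_2=\sum_\alpha F_\alpha,\quad
  P_3=I-P_1-P_2.
\]
Since $P_1\sim P_2$, it suffices to show that $P_3\preceq P_1$.

Let $Q\leqslant P_3$ be a projection. A nonzero $X\in Q\mathscr M(P_3-Q)$ would
allow us to add the pair $\mathcal R(X)\sim\mathcal R(X^*)$ to the family. Hence
$Q\mathscr M(P_3-Q)=0$, so $Q$ is central in $P_3\mathscr MP_3$. As $Q$ was
arbitrary, $P_3$ is abelian. The central projection $I-C_{P_1}=I-C_{P_2}$ lies
under $P_3$, so it is abelian, and it is zero by hypothesis. Thus $C_{P_1}=I$ and
$P_3\preceq P_1$.
\end{proof}

Algebraic generation by projections was studied by Fillmore and Topping \cite{FT}.
For von Neumann algebras, the next lemma is a weak form of a theorem of
Bikchentaev \cite{Bik}. The self-adjoint unitary in the proof is a version of the
Halmos dilation \cite{Hal}. It matters for us that the statement involves no
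scalar coefficients.

\begin{lemma}\label{lem generate}
If $\mathscr M$ has property \textup{(D)}, then every element of $\mathscr M$ is a
finite sum of finite products of projections.
\end{lemma}

\begin{proof}
The set $\mathscr S$ of all such sums is closed under addition and multiplication.
Let $P$ be any projection and $X\in P\mathscr M(I-P)$. Choose an integer
$k>\|X+X^*\|$ and put
\[
  H=\tfrac1k(X+X^*),\quad J=2P-I,\quad C=(I-H^2)^{1/2}.
\]
Since $JH=-HJ$, the element $J$ commutes with $H^2$. Hence $C$ commutes with $J$
and $P$, as well as with $H$. Therefore $S=H+JC$ is self-adjoint and
$S^2=H^2+C^2=I$, so $Q=\frac12(I+S)$ is a projection. Moreover,
\[
  PQ(I-P)=\tfrac12PH(I-P)=\tfrac1{2k}X.
\]
Adding $2k$ copies of this product gives $X\in\mathscr S$. Thus
$P\mathscr M(I-P)\subseteq\mathscr S$ for every projection $P$.

Now let $A\in\mathscr M$. By \eqref{equ V} and the inclusion just proved, the
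elements $P_jA(I-P_j)$, $P_jAV_j^*$, and $V_j$ lie in $\mathscr S$. Hence so does
\[
  A=\sum_{j=1}^n\bigl(P_jA(I-P_j)+(P_jAV_j^*)V_j\bigr).\qedhere
\]
\end{proof}

A \emph{*-ring homomorphism} is an additive, multiplicative map that preserves
adjoints. A bijective one is a \emph{*-isomorphism} if it is linear, and a
\emph{conjugate *-isomorphism} if it is conjugate-linear. The last lemma is
folklore; compare \cite[Lemma 2.6]{MS}.

\begin{lemma}\label{lem ring}
Let $\Phi\colon\mathscr M\to\mathscr N$ be a bijective *-ring homomorphism. Then
there is a central projection $Z\in\mathscr M$ such that $\Phi$ is the direct sum
of a *-isomorphism $\mathscr MZ\to\mathscr N\Phi(Z)$ and a conjugate
*-isomorphism $\mathscr M(I-Z)\to\mathscr N(I-\Phi(Z))$.
\end{lemma}

\begin{proof}
The map $\Phi$ is unital and $\mathbb Q$-linear, and it preserves order because
$\Phi(A^*A)=\Phi(A)^*\Phi(A)$. Squeezing a real number $t$ between rationals gives
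$\Phi(tI)=tI$, so $\Phi$ is real-linear. The element $U=\Phi^{-1}(iI)$ is central,
with $U^*=-U$ and $U^2=-I$. Hence $U=i(2Z-I)$ for a central projection $Z$, and
$\Phi(Z)$ is a central projection in $\mathscr N$. Finally, $\Phi(UA)=i\Phi(A)$
for all $A$, where $UA=iA$ on $\mathscr MZ$ and $UA=-iA$ on $\mathscr M(I-Z)$.
\end{proof}

\section{Additivity of ortho-additive maps}\label{sec additive}

The following proposition is the key step. We move one of two summands into an
orthogonal corner, add there, and return by means of two projections. The use of
an off-diagonal corner to obtain additivity is in the spirit of Martindale
\cite{Mar}. The projection $R$ below is a special case of those in
\cite[Lemma 2.5]{MS}.

\begin{proposition}\label{prop additive}
Let $\mathscr M$ have property \textup{(D)} and let
$\varphi\colon\mathscr M\to\mathscr N$ be ortho-additive. Assume that for each
projection $P\in\mathscr M$ there is $\theta(P)\in\mathscr N$ with
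\[
  \varphi(PA)=\theta(P)\varphi(A)\qquad(A\in\mathscr M).
\]
Then $\varphi$ is additive.
\end{proposition}

\begin{proof}
Ortho-additivity gives $\varphi(A)=\sum_{j=1}^n\varphi(P_jA)$, so it suffices to
show that each map $A\mapsto\varphi(P_jA)$ is additive. Write $P=P_j$ and $V=V_j$,
so that $V^*V=P$, $VP=V$, and $PV=0$. Since $(P+V)^*(P+V)=2P$, the element
\[
  R=\tfrac12(P+V)(P+V)^*
\]
is a projection, and $PR=\frac12(P+V^*)$. Given $A,B\in\mathscr M$, put $A_1=2PA$
and $B_1=2VB$. Then
\[
  A_1\perp B_1,\quad PRA_1=PA,\quad PRB_1=PB.
\]
Consequently,
\begin{align*}
  \varphi(P(A+B))&=\varphi(PR(A_1+B_1))
  =\theta(P)\theta(R)\bigl(\varphi(A_1)+\varphi(B_1)\bigr)\\
  &=\varphi(PRA_1)+\varphi(PRB_1)=\varphi(PA)+\varphi(PB).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Although we do not need it, the theorem on range-contractive maps
\cite[Theorem 1.1]{MS} follows at once. Let $\mathscr M$ be a von Neumann algebra
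as in Lemma \ref{lem D}, and let $\psi\colon\mathscr M\to\mathscr M$ be
ortho-additive with $\mathcal R(\psi(A))\leqslant\mathcal R(A)$ for all $A$. As in
\cite[Lemma 3.1]{MS}, multiplying $\psi(A)=\psi(PA)+\psi((I-P)A)$ on the left by
the projection $P$ gives $\psi(PA)=P\psi(A)$. Thus $\psi(T)=T\psi(I)$ for every
product $T$ of projections. By Proposition \ref{prop additive} and Lemma
\ref{lem generate}, the same holds for every $T\in\mathscr M$.
\end{remark}

\section{Ortho-preserving maps and ortho-isomorphisms}\label{sec iso}

We now define $\Phi$ by an explicit formula. The computation \eqref{equ move}
below is the *-version of a familiar argument with idempotents for zero-product
preservers \cite{Bre,CKLW}. For bounded linear maps, a more general identity
appears in \cite[Theorem 2.2]{GT}.

\begin{proposition}\label{prop hom}
Let $\mathscr M$ have property \textup{(D)}, and let
$\varphi\colon\mathscr M\to\mathscr N$ be ortho-additive and ortho-preserving,
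with $\varphi(A_0)=I$ for some $A_0\in\mathscr M$. Then
\[
  \Phi(T)=\varphi(TA_0)
\]
defines a *-ring homomorphism, and $\varphi(T)=\Phi(T)\varphi(I)$ for all
$T\in\mathscr M$.
\end{proposition}

\begin{proof}
Let $P$ be a projection and $A\in\mathscr M$. We have
$\varphi(A)=\varphi(PA)+\varphi((I-P)A)$, and likewise for $A_0$. Every element of
$\varphi(P\mathscr M)$ is orthogonal to every element of
$\varphi((I-P)\mathscr M)$, so
\begin{equation}\label{equ move}
  \varphi(PA_0)^*\varphi(A)=\varphi(PA_0)^*\varphi(PA)
  =\varphi(A_0)^*\varphi(PA).
\end{equation}
That is, $\Phi(P)^*\varphi(A)=\varphi(PA)$. Taking $A=A_0$ gives
$\Phi(P)^*=\Phi(P)$, and hence
\[
  \varphi(PA)=\Phi(P)\varphi(A).
\]
By Proposition \ref{prop additive}, $\varphi$ is additive, and therefore so is
$\Phi$.

Let $T=Q_1\cdots Q_m$ be a product of projections. Iterating the last formula
gives $\varphi(TA)=\Phi(Q_1)\cdots\Phi(Q_m)\varphi(A)$, and the choice $A=A_0$
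gives $\Phi(T)=\Phi(Q_1)\cdots\Phi(Q_m)$. The same applies to
$T^*=Q_m\cdots Q_1$. Since each $\Phi(Q_i)$ is self-adjoint, we obtain
\begin{equation}\label{equ module}
  \varphi(TA)=\Phi(T)\varphi(A)\quad\text{and}\quad\Phi(T^*)=\Phi(T)^*.
\end{equation}
Both sides of each identity are additive in $T$. By Lemma \ref{lem generate},
\eqref{equ module} holds for all $T,A\in\mathscr M$. Taking $A=SA_0$ with
$S\in\mathscr M$ gives $\Phi(TS)=\Phi(T)\Phi(S)$, and taking $A=I$ gives
$\varphi(T)=\Phi(T)\varphi(I)$.
\end{proof}

It remains to see that $\Phi$ is bijective when $\varphi$ is an ortho-isomorphism.

\begin{theorem}\label{thm main}
Let $\varphi\colon\mathscr M\to\mathscr N$ be an ortho-additive ortho-isomorphism
of unital $C^*$-algebras, where $\mathscr M$ has property \textup{(D)}. Then
$\varphi(A)=\Phi(A)\varphi(I)$ for all $A\in\mathscr M$, where
$\Phi\colon\mathscr M\to\mathscr N$ is the direct sum of a *-isomorphism and a
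conjugate *-isomorphism.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop hom} with $A_0=\varphi^{-1}(I)$. Since
$\varphi(T)=\Phi(T)\varphi(I)$ and $\varphi$ is injective, $\Phi$ is injective.
Given $B\in\mathscr N$, choose $T$ and then $C$ in $\mathscr M$ with
\[
  \varphi(T)=B\varphi(I)\quad\text{and}\quad\varphi(C)=(\Phi(T)-B)^*.
\]
Then $\varphi(C)^*\varphi(I)=\varphi(T)-B\varphi(I)=0$. Since $\varphi^{-1}$ is
ortho-preserving, $C\perp I$, that is, $C=0$. As $\varphi(0)=0$, we get
$\Phi(T)=B$. Thus $\Phi$ is a bijective *-ring homomorphism, and Lemma
\ref{lem ring} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{main1} follows from Theorem \ref{thm main} and Lemma \ref{lem D}. A
UHF $C^*$-algebra other than $\mathbb C$ contains a unital copy of
$M_n(\mathbb C)$ for some $n\geqslant2$, and the diagonal matrix units show that
it has property (D). This gives Theorem \ref{main2}.
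\end{proof}

\begin{remark}
As in \cite[Remark 4.8]{MS}, the element $\varphi(I)$ in Theorem \ref{thm main} is
invertible. On one side, $\Phi(A_0)\varphi(I)=\varphi(A_0)=I$. For the other,
choose $T$ with $\varphi(I)=\Phi(T)=\varphi(TA_0)$. Then $TA_0=I$, and so
$\varphi(I)\Phi(A_0)=\Phi(TA_0)=I$.
\end{remark}

\end{document}
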